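\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\ar{\mathbb{R}}
\newcommand\en{\mathbb{N}}
\newcommand\K{\mathcal{K}}
\newcommand\C{\mathcal{C}}
\newcommand\T{\mathcal{T}}
\newcommand\W{\mathcal{W}}
\newcommand\F{\mathcal{F}}
\newcommand\Orb{\mathcal{O}}
\newcommand\Sc{\mathcal{S}}
\newcommand\duality[2]{\langle #1,#2\rangle}
\newcommand\cp[2]{{#1}^{(#2)}}
\newcommand\opint[1]{\left]#1\right[}
\newcommand\clsxint[1]{\left[#1\right[}
\newcommand\cldxint[1]{\left]#1\right]}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
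\DeclareMathOperator{\D}{D\!}

\begin{document}

\title[Second order sweeping processes]{Jump laws and the existence problem for second order sweeping processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when Moreau's second order sweeping process, which describes frictionless motion with impacts, has solutions in a convex polyhedron. For every restitution coefficient we exhibit a set of angles with the following property. If all the dihedral angles belong to it, there is a canonical impact law for which every locally integrable force admits a global solution. Otherwise, for every continuous, homogeneous and dissipative impact law there is a $C^\infty$ force admitting no local solution. We also characterize the polyhedra in which Moreau's own law is solvable. In particular the inelastic problem may have no solution in an obtuse plane corner. If the jumps of the velocity are filled in with arbitrary sequences of single impacts, one obtains a multivalued law which is solvable in every polyhedron.
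\end{abstract}

\maketitle

\section{Introduction}

The sweeping process of J.J. Moreau \cite{Mor77} describes a point $y(t)$ which is kept in a moving convex set $\C(t)$ by a normal reaction. When the set jumps, the point obeys the rule $y(t)=\Proj_{\C(t)}(y(t-))$. If the moving set is prescribed, jumps are no obstacle to existence. Recupero \cite{Rec20} proved that, when $\C$ has locally bounded retraction, they can be filled in with suitable paths of convex sets, so that the problem reduces to a Lipschitz continuous one. Recupero and Santambrogio \cite{RecSan18} showed that, for sets of bounded variation, the projections can even be replaced by arbitrary nonexpansive jump laws with summable displacements.

In the application of discontinuous sweeping processes to rigid body dynamics \cite{Mor85,Mor88,Mon93} the moving set is not prescribed. The swept point is the velocity $u$ of a system whose position $q$ is confined to a set $\K\subseteq\ar^d$, and $\C(t)$ is the tangent cone $\T(q(t))$ to $\K$ at $q(t)$. Given a force $f$ and a restitution coefficient $e\in[0,1]$, the \emph{second order sweeping process} consists in finding $q$, with $u=q'$ right continuous and of locally bounded variation, such that
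\begin{align}
 & q(t)\in\K,\qquad f\,dt-\D u\in N_\K(q(t)), \label{intro1}\\
 & u(t)=-e\,u(t-)+(1+e)\Proj_{\T(q(t))}(u(t-)), \label{intro2}\\
 & q(0)=q_0,\qquad u(0)=u_0. \label{intro3}
\end{align}
Here $N_\K$ is the exterior normal cone, and the inclusion is meant in the sense of measures (see Section \ref{S:prel}). At a smooth boundary point \eqref{intro2} is Newton's law of restitution. Corners correspond to multiple impacts, and for them many other laws have been proposed (see, e.g., \cite{Iva95,Bro16,HalPos21}).

Solutions need not be unique, even for $C^\infty$ forces \cite{Sch78,Bal00}. Existence is known when $\partial\K$ is smooth \cite{Mon93,PaoSch02}. For several independent constraints, Ballard \cite{Bal00} proved existence and uniqueness for analytic data and general dissipative impact laws. Without analyticity, Paoli \cite{Pao05a,Pao10} proved existence for \eqref{intro1}--\eqref{intro3} when the active constraints form non-obtuse angles if $e=0$, and right angles if $e>0$. These are the conditions which ensure continuous dependence on the data \cite{Pao05b}, and it is natural to ask whether existence really depends on them. For $e=0$, existence without any angle condition is asserted in \cite{BerLef10,BerVen12}.

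In this paper we solve the existence problem when $\K$ is a convex polyhedron. We prove that for $e<1$ Paoli's conditions are \emph{necessary}: when they fail, there is a $C^\infty$ force, depending only on time, for which \eqref{intro1}--\eqref{intro3} has no solution on any interval. In particular the assertions of \cite{BerLef10,BerVen12} cannot hold as stated (Remark \ref{R:BV}). For $e=1$ the exact condition is that every dihedral angle has the form $\pi/(2m)$.

Our main theorem shows that, in general, this cannot be repaired by changing the law at the corners. A solvable continuous, homogeneous and dissipative impact law exists if and only if every dihedral angle $\theta$ satisfies
\begin{equation}\label{intro4}
 (1+e)\cos\theta\ge2\sqrt e\qquad\text{or}\qquad
 (1+e)\cos\theta=2\sqrt e\,\cos\frac\pi m\quad\text{for an integer $m\ge2$}.
\end{equation}
For instance, three equal balls on a line admit no such law if $3-2\sqrt2<e<1$. For every polyhedron, however, we obtain existence with a natural multivalued law.

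For the positive results we borrow from \cite{Rec20} the idea of letting a simpler dynamics run inside each jump: we fill in a multiple impact with a possibly infinite sequence of single impacts. Sequential and multivalued descriptions of multiple impacts are well known in mechanics \cite{Iva95,HalPos21}, and existence with only an energy condition at the corners goes back to \cite{Sch78}. The role of special angles and of inelastic collapse for two walls is classical as well (cf.\ \cite{KozTre91,Iva95,ConGroMun95}). What we prove is that under \eqref{intro4} the outcome is independent of the sequence for any number of walls. The argument is a version of Newman's confluence lemma \cite{New42} for a process which need not terminate. A close analogue is the strong convergence of the numbers game \cite{Eri96}.

The negative result follows the pattern of Yablo's paradox \cite{Yab93}. The force throws the particle towards a corner at times $t_k\searrow0$. In the simplest case, the particle hits the corner exactly if all the previous throws have been near misses. An exact hit, however, produces a deviation which turns all the subsequent throws into near misses. Since there is no first throw, no history is consistent. The main work is to implement this scheme for an impact law about which almost nothing is known.

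Section \ref{S:prel} contains the definitions and Section \ref{S:main} the statements. Sequences of single impacts are studied in Section \ref{S:refl}. In Sections \ref{S:wedge} and \ref{S:trap} we analyze motions in a plane wedge and construct a single throw. The main results are proved in Section \ref{S:proofs}.

\section{Preliminaries}\label{S:prel}

The Euclidean inner product and norm are denoted by $\duality{\cdot}{\cdot}$ and $|\cdot|$, and $\en=\{1,2,\dots\}$. A restitution coefficient $e\in[0,1]$ is fixed throughout. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Convex polyhedra}

We assume that
\[
 \K=\{x\in\ar^d\ :\ g_i(x):=\duality{x}{n_i}-c_i\ge0\ \ \forall i\in I\}
\]
has nonempty interior, where $I$ is finite, $|n_i|=1$, and no inequality is redundant. For $v\in\ar^d$, $J\subseteq I$ and $x\in\K$ we set
\begin{gather*}
 \cp vi:=\duality{v}{n_i},\qquad M_iv:=v-(1+e)\cp vi n_i,\\
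 \T_J:=\{v\ :\ \cp vi\ge0\ \forall i\in J\},\qquad I(x):=\{i\ :\ g_i(x)=0\},\qquad \T(x):=\T_{I(x)}.
\end{gather*}
We call $\cp vi$ the $i$-th \emph{component} of $v$. The cone $-N_\K(x)$ consists of the nonnegative combinations of the $n_i$, $i\in I(x)$. Two facets $\F_i:=\K\cap\{g_i=0\}$ and $\F_j$ are \emph{adjacent} if they meet in a face of dimension $d-2$. Their \emph{dihedral angle} $\theta\in\opint{0,\pi}$ is then defined by $\cos\theta=-\duality{n_i}{n_j}$. The next lemma is classical.

\begin{Lem}\label{L:acute}
Assume that all the dihedral angles are at most $\pi/2$, and let $x\in\K$. Then the vectors $n_i$, $i\in I(x)$, are linearly independent, the corresponding facets are pairwise adjacent, and every $v\in\T(x)$ in their span belongs to $-N_\K(x)$.
\end{Lem}

\begin{proof}
Within its hyperplane, $\F_i$ is defined by the inequalities of the adjacent facets. Hence $y-g_i(y)n_i\in\F_i$ for every $y\in\K$. Evaluating $g_j$ at this point for $y\in\F_j\setminus\F_i$, we find $\duality{n_i}{n_j}\le0$ for all $j\ne i$.

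Let $v\in\T(x)$ be a linear combination of the $n_i$, $i\in I(x)$, and write $v=v_+-v_-$ by separating positive and negative coefficients. Then $0\le\duality{v}{v_-}\le-|v_-|^2$, so $v_-=0$. If $v=0$ we also get $v_+=0$, and pairing $v_\pm$ with an interior point of $\T(x)$ shows that all the coefficients vanish. Thus the normals are independent, which implies adjacency.
\end{proof}

\subsection{Impact laws and motions}

\begin{Def}\label{D:law}
An \emph{impact law} is a family of maps $R_x:-\T(x)\longrightarrow\T(x)$, $x\in\K$, such that
\begin{itemize}
\item[(R1)] $R_x$ is continuous and $R_x(\lambda v)=\lambda R_x(v)$ for $\lambda>0$;
\item[(R2)] $v-R_x(v)\in N_\K(x)$ and $|R_x(v)|\le|v|$;
\item[(R3)] $R_x(v)=M_iv$ if $I(x)=\{i\}$.
\end{itemize}
\emph{Moreau's law} is the impact law $R_x(v)=-ev+(1+e)\Proj_{\T(x)}(v)$.
\end{Def}

Homogeneity means that the law does not depend on the unit of time. Condition (R2) says that impacts are frictionless and create no energy, and (R3) is Newton's law. No regularity in $x$ is required. A constant mass matrix can be included by using the kinetic metric as the Euclidean one.

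\begin{Def}\label{D:motion}
Let $f$ be a locally integrable $\ar^d$-valued function on $[\alpha,\beta]$ or on $\clsxint{\alpha,\beta}$. A \emph{motion with force $f$} is a $\K$-valued function $q(t)=q(\alpha)+\int_\alpha^tu(s)\,ds$ on this interval, with $u(\alpha)\in\T(q(\alpha))$, for which there are locally finite positive Borel measures $\lambda_i$ such that
\begin{align}
 & u(t)=u(\alpha)+\int_\alpha^tf(s)\,ds+\sum_{i\in I}\lambda_i(\cldxint{\alpha,t})\,n_i\qquad\forall t, \label{eq}\\
 & \lambda_i(\{t\ :\ g_i(q(t))>0\})=0\qquad\forall i\in I, \label{compl}\\
 & u(t)=R_{q(t)}(u(t-))\qquad\forall t>\alpha. \label{law}
\end{align}
The motion is \emph{free} if all the $\lambda_i$ vanish on $\{t>\alpha\}$.
\end{Def}

Conditions \eqref{eq}--\eqref{compl} give the precise meaning of \eqref{intro1}. The constraint implies $u(t-)\in-\T(q(t))$, so \eqref{law} makes sense. The velocity of a motion $q$ is always denoted by $u$.

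\begin{Lem}\label{L:energy}
Every motion satisfies $|u(t)|\le|u(s)|+\int_s^t|f|$ for $s\le t$.
\end{Lem}

\begin{proof}
We use the chain rule $\D\,(|u|^2)=\duality{u(\cdot)+u(\cdot-)}{\D u}$ of \cite{Mor76}. The jumps give a nonpositive contribution by (R2). If $u$ is continuous at $t>\alpha$ and $g_i(q(t))=0$, then $\cp ui(t)=0$. Hence $|u(t)|^2\le|u(s)|^2+2\int_s^t|f||u|$, and the claim follows from the quadratic form of Gronwall's lemma \cite[Lemme A.5]{Bre73}.
\end{proof}

\section{Main results}\label{S:main}

We distinguish a very weak and a very strong existence property.

\begin{Def}
An impact law is \emph{locally solvable} if for every $q_0\in\K$ and every $f\in C^\infty(\clsxint{0,\infty};\ar^d)$ there are $T>0$ and a motion on $\clsxint{0,T}$ with force $f$ such that $q(0)=q_0$, $u(0)=0$. It is \emph{globally solvable} if for every $q_0\in\K$, $u_0\in\T(q_0)$ and $f\in L^1_{\rm loc}(\clsxint{0,\infty};\ar^d)$ there is a motion on $\clsxint{0,\infty}$ with force $f$ such that $q(0)=q_0$, $u(0)=u_0$.
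\end{Def}

Let $\Theta_e$ be the set of the angles $\theta\in\opint{0,\pi}$ satisfying \eqref{intro4}. Thus $\Theta_0=\cldxint{0,\pi/2}$ and $\Theta_1=\{\pi/m: m=2,3,\dots\}$. For $0<e<1$ the set $\Theta_e$ is the union of an interval and of a sequence which decreases from $\pi/2$ to the right endpoint of this interval.

In order to fill in the jumps we set
\[
 \varphi_i(v):=\begin{cases}v&\text{if $\cp vi\ge0$},\\ M_iv&\text{if $\cp vi<0$}.\end{cases}
\]
For $J\subseteq I$ let $\Orb_J(v)$ be the closure of the set of all the vectors $\varphi_{i_k}\circ\dots\circ\varphi_{i_1}(v)$ with $k\ge0$ and $i_1,\dots,i_k\in J$, and let
\[
 \Sc_J(v):=\Orb_J(v)\cap\T_J.
\]
When this set is a singleton we identify it with its element.

\begin{Thm}\label{T:main}
The following conditions are equivalent.
\begin{itemize}
\item[(i)] There exists a locally solvable impact law.
\item[(ii)] There exists a globally solvable impact law.
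\item[(iii)] Every dihedral angle of $\K$ belongs to $\Theta_e$.
\item[(iv)] $\Sc_{I(x)}(v)$ is a singleton for every $x\in\K$ and $v\in\ar^d$.
\end{itemize}
If they hold, then $R_x=\Sc_{I(x)}$ defines a globally solvable impact law. For $d=2$ it is the only locally solvable one.
\end{Thm}

We do not claim uniqueness of the law for $d\ge3$. For Moreau's law we have the following classification in every dimension.

\begin{Thm}\label{T:Moreau}
Moreau's law is globally solvable in each of the following cases, and it is not locally solvable in any other case:
\begin{itemize}
\item[(a)] $e=0$ and every dihedral angle is at most $\pi/2$;
\item[(b)] $0<e<1$ and every dihedral angle equals $\pi/2$;
\item[(c)] $e=1$ and every dihedral angle has the form $\pi/(2m)$ with $m\in\en$.
\end{itemize}
\end{Thm}

Existence under the angle conditions (a) and (b) goes back to Paoli \cite{Pao05a,Pao10}, who also treats curved constraints. The next result needs no condition on the angles.

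\begin{Thm}\label{T:multi}
For every $q_0\in\K$, $u_0\in\T(q_0)$ and $f\in L^1_{\rm loc}(\clsxint{0,\infty};\ar^d)$ there is a function $q$ on $\clsxint{0,\infty}$, with $q(0)=q_0$ and $u(0)=u_0$, which satisfies Definition \ref{D:motion} with \eqref{law} replaced by
\[
 u(t)\in\Sc_{I(q(t))}(u(t-))\qquad\forall t>0.
\]
\end{Thm}

Since $\Sc_{\{i\}}=\varphi_i$, this is still Newton's law at single contacts.

As an example consider $d\ge3$ equal balls on a line, i.e.\ $\K=\{x_1\le\dots\le x_d\}$. Consecutive facets form the angle $\pi/3$ and the other ones are orthogonal, so Theorems \ref{T:main} and \ref{T:Moreau} give the following result.

\begin{Cor}
For three or more equal balls on a line, a locally solvable impact law exists if and only if $e\le7-4\sqrt3$ or $e^{1/2}+e^{-1/2}=4\cos(\pi/m)$ for an integer $m\ge3$. In particular there is none if $3-2\sqrt2<e<1$. Moreau's law is locally solvable if and only if $e=0$.
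\end{Cor}

\section{Sequences of single impacts}\label{S:refl}

We call $J\subseteq I$ \emph{admissible} if there is $a\in\ar^d$ with $\cp ai\ge1$ for all $i\in J$. For every $x\in\ar^d$ the set $\{i:g_i(x)\le0\}$ is admissible: take a large multiple of $z-x$, where $z\in\Int(\K)$.

\begin{Lem}\label{L:orbit}
Let $J$ be admissible, let $a$ be as above, and let $w\in\Orb_J(v)$.
\begin{itemize}
\item[(a)] $\Orb_J(w)\subseteq\Orb_J(v)$, and $\dist(w,\Orb_J(v'))\le|v-v'|$ for every $v'$.
\item[(b)] $w-v$ is a nonnegative combination of the $n_i$, $i\in J$. Moreover $|w-v|\le\duality{w-v}{a}$, and $|w-z|\le|v-z|$ for every $z\in\T_J$.
\item[(c)] If $(i_k)$ is a sequence in $J$ in which every index occurs infinitely often, then $\varphi_{i_k}\circ\dots\circ\varphi_{i_1}(v)$ converges to a point of $\Sc_J(v)$. In particular $\Sc_J(v)\ne\varnothing$.
\item[(d)] If $\Sc_J$ is single valued, then it is nonexpansive and positively homogeneous.
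\end{itemize}
\end{Lem}

\begin{proof}
The map $\varphi_i$ acts only on the coordinate along $n_i$, by $s\mapsto\max\{s,-es\}$. Hence it is nonexpansive and positively homogeneous, it fixes $\T_J$, and it adds a nonnegative multiple of $n_i$. This gives (a) and (b). By (b), the sequence in (c) has length at most $2|a||v|$, so it converges. Each of its components is nonnegative infinitely often, so the limit lies in $\T_J$. Finally (d) follows from (c).
\end{proof}

Let us now consider two walls, labelled $1$ and $2$, with $\cos\theta=-\duality{n_1}{n_2}$ and $0<\theta<\pi$. We set
\[
 b:=(1+e)\cos\theta,\qquad \chi:=\frac{b}{2\sqrt e}\quad\text{if $e>0$}.
\]
For $\{i,j\}=\{1,2\}$ we have
\begin{equation}\label{Mi}
 \cp{(M_iv)}i=-e\cp vi,\qquad \cp{(M_iv)}j=\cp vj+b\cp vi.
\end{equation}
Apply $M_1,M_2,M_1,\dots$ successively to $v$, and let $-s_k$ be the component reflected at the $k$-th step. After this step the two components are $es_k$ and $-s_{k+1}$, and by \eqref{Mi}
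\begin{equation}\label{rec}
 s_1=-\cp v1,\qquad s_2=bs_1-\cp v2,\qquad s_{k+1}=bs_k-es_{k-1}\quad(k\ge2).
\end{equation}
As long as $s_k>0$, these are also the steps of $\varphi_1,\varphi_2,\varphi_1,\dots$. If $e>0$ we put $s_0:=\cp v2/e$ and $z_k:=e^{-k/2}s_k$, so that $z_{k+1}=2\chi z_k-z_{k-1}$ for $k\ge1$. If $\chi=\cos\psi$, this gives
\begin{equation}\label{cheb}
 z_k\sin\psi=z_1\sin k\psi-z_0\sin(k-1)\psi.
\end{equation}

\begin{Lem}\label{L:two}
If $\theta\in\Theta_e$, then $\Sc_{\{1,2\}}$ is single valued. If $\cp v1,\cp v2\le0$ and $w=\Sc_{\{1,2\}}(v)$, then
\begin{equation}\label{Stwo}
 (\cp w1,\cp w2)=\begin{cases}
 (0,0)&\text{if $e=0$ or $\chi\ge1$},\\
 -e^{m/2}(\cp v1,\cp v2)&\text{if $\chi=\cos(\pi/m)$, $m$ even},\\
 -e^{m/2}(\cp v2,\cp v1)&\text{if $\chi=\cos(\pi/m)$, $m$ odd}.
 \end{cases}
\end{equation}
In the last two cases, if $\cp v1,\cp v2<0$, each of the two alternating sequences reaches $w$ after exactly $m$ reflections of strictly negative components.
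\end{Lem}

\begin{proof}
Since $\varphi_i\circ\varphi_i=\varphi_i$, the set $\Sc_{\{1,2\}}(v)$ consists of the limits of the two alternating sequences. If a component of $v$ is nonnegative, these sequences coincide up to a shift. So let $\cp v1,\cp v2<0$.

The case $e=0$, $\theta=\pi/2$ is immediate. If $e=0$ and $\theta<\pi/2$, all the $s_k$, $k\ge1$, are positive by \eqref{rec}. The same holds if $\chi\ge1$, because $z_0<0<z_1$ and, inductively, $z_{k+1}-z_k\ge z_k-z_{k-1}$. In these two cases each component is negative infinitely often, so both components of the limit vanish.

If $\chi=\cos(\pi/m)$, then \eqref{cheb} gives $z_1,\dots,z_m>0$, $z_m=-z_0$ and $z_{m+1}=-z_1$. Thus the sequence stops after $m$ steps, with components $es_m=-e^{m/2}\cp v2$ and $-s_{m+1}=-e^{m/2}\cp v1$.

In every case we have obtained \eqref{Stwo}. This formula is symmetric in the two indices, so both sequences have the same limit. It extends to $\cp v1,\cp v2\le0$ by Lemma \ref{L:orbit}(d).
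\end{proof}

The next proposition shows that three or more walls impose no further condition.

\begin{Prop}\label{P:confl}
Assume that the $n_i$, $i\in J$, are linearly independent and that $\Sc_{\{i,j\}}$ is single valued for all $i,j\in J$. Then $\Sc_J$ is single valued.
\end{Prop}

\begin{proof}
We use induction on the cardinality of $J$, the case of at most two elements being trivial. It suffices to work in the span $E$ of the $n_i$, on which the components $\cp vi$ are linear coordinates. Let $a$ be as in Lemma \ref{L:orbit}.

Fix $\rho>0$. Partition $E$ into closed \emph{classes}: the ball $\{|w|\le\rho\}$ and the singletons outside it. We say that $v$ is \emph{determined} if $\Sc_J(v)$ is contained in one class, which we then denote by $[v]$. In this case every $w\in\Orb_J(v)$ is determined and $[w]=[v]$.

We first claim that, for some $\eta>0$, every $v\in E$ whose components are all at least $-\eta$ is determined. This is clear if $|v|\le\rho$. Otherwise $|\cp vk|\ge\rho/C$ for some $k$, and hence $\cp vk\ge\rho/C$ if $\eta$ is small. There is $z\in\T_J$ with $|v-z|\le C\eta$, so $\Orb_J(v)$ lies within distance $2C\eta$ of $v$ by Lemma \ref{L:orbit}(b). For small $\eta$ the $k$-th component is therefore positive on $\Orb_J(v)$. Hence $\Sc_J(v)=\Sc_{J\setminus\{k\}}(v)$ is a singleton, and the claim is proved.

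Suppose that the closed unit ball of $E$ contains undetermined vectors. Let $H$ be the supremum of $\duality{\cdot}{a}$ over them, and choose such a vector $v$ with $\duality va>H-\eta$. By the claim, $\cp vi<-\eta$ for some $i$. For every $w\in\Orb_J(v)$ the vector $\varphi_i(w)$ lies in the unit ball and has nonnegative $i$-th component, so that
\[
 \duality{\varphi_i(w)-v}{a}\ge|\varphi_i(w)-v|>\eta.
\]
Thus $\varphi_i(w)$ is determined. For $j\in J$ the point $\Sc_{\{i,j\}}(w)$ belongs both to $\Orb_J(\varphi_i(w))$ and to $\Orb_J(\varphi_i(\varphi_j(w)))$. Therefore $[\varphi_i(\varphi_j(w))]=[\varphi_i(w)]$, and it follows that $[\varphi_i(w)]=[\varphi_i(v)]$ whenever $w$ is obtained from $v$ in finitely many steps.

Every $z\in\Sc_J(v)$ is a limit of such vectors $w_k$. By Lemma \ref{L:orbit}(b), the nonempty set $\Sc_J(\varphi_i(w_k))\subseteq[\varphi_i(v)]$ lies within distance $|w_k-z|$ of $z$. Since classes are closed, $z\in[\varphi_i(v)]$. So $v$ is determined, a contradiction.

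By homogeneity and the arbitrariness of $\rho$, every $\Sc_J(v)$ is a singleton.
\end{proof}

\section{Motions in a wedge}\label{S:wedge}

In this section and in the next one the polyhedron is a plane wedge
\[
 \W=\{x\in\ar^2\ :\ \cp x1\ge0,\ \cp x2\ge0\}
\]
of angle $\theta$. Its sides are $\Sigma_i=\{x\in\W:\cp xi=0\}$, and $\tau_i$ is the unit vector of $\Sigma_i$. The unit bisector $\nu$ satisfies $\cp\nu1=\cp\nu2=\sin(\theta/2)$. An impact law is determined by the map $R:=R_0$ at the vertex. By (R1), if $q$ is a motion with force $f$ and $\rho,\gamma>0$, then $\rho q(\gamma t+t_0)$ is a motion with force $\rho\gamma^2f(\gamma t+t_0)$.

Since motions are not unique in general, we need some criteria which exclude spontaneous reactions.

\begin{Lem}\label{L:free}
Let $q$ be a motion in $\W$ on $[\alpha,\beta]$ with force $f$.
\begin{itemize}
\item[(a)] Let $\{i,j\}=\{1,2\}$. If $q$ does not meet $\Sigma_j$ on $\cldxint{\alpha,\beta}$, $\cp fi\ge0$ and $\cp ui(\alpha)\ge0$, then $q$ is free.
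\item[(b)] If $f=\psi\nu$ with $\psi\ge0$, and $\Psi(t):=\int_\alpha^t\psi$, then
\[
 |u(t)-\Psi(t)\nu|^2\le|u(\alpha)|^2+4\Psi(t)|u(\alpha)|.
\]
\item[(c)] If $f$ is as in {\rm(b)} and $u(\alpha)\in\W$, then $q$ is free.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The function $\cp qi$ has second derivative $\cp fi dt+\lambda_i$, so it is convex and nondecreasing. Hence its zero set in $\cldxint{\alpha,\beta}$ is empty or is an interval $\cldxint{\alpha,t_1}$. In the latter case $\lambda_i$ vanishes on $\opint{\alpha,t_1}$, and it has no atom at $t_1$ by (R3), because $\cp ui(t_1-)=0$.

(b) We have $|u(t)|\le\Psi(t)+|u(\alpha)|$ by Lemma \ref{L:energy}, and $\duality{u(t)}{\nu}\ge\Psi(t)-|u(\alpha)|$ by \eqref{eq}. It remains to expand the square.

(c) If there is no reaction on $\opint{\alpha,t}$, then $u(t-)\in\W\cap(-\T(q(t)))$, and $u$ does not jump at $t$ by (R2) and (R3). So it suffices to show that the motion is free for a short time after any $t$ with $u(t)\in\W$. If $q(t)=u(t)=0$ this follows from (b). Otherwise $\cp qj(t)>0$ or $\cp uj(t)>0$ for some $j$, and (a) applies.
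\end{proof}

In a narrow wedge an incoming particle can undergo infinitely many impacts. We show that, under a force pulling it out of the corner, it nevertheless restarts almost from rest after a time proportional to the distance by which it missed the vertex.

\begin{Lem}\label{L:collapse}
Assume that $\theta<\pi/2$ and that $e=0$ or $\chi\ge1$. Let $a:=\nu/\sin(\theta/2)$ and let $V\subseteq-\Int(\W)$ be compact. There is $C>0$ such that the following holds for all small $\mu>0$. If $q$ is a motion with constant force $a$ on a neighborhood of $[0,1/2]$, and
\[
 q(0)\in\partial\W,\qquad|q(0)|=\mu,\qquad u(0-)\in V,
\]
then there is $\hat t\in[0,C\mu]$ such that $u(\hat t)\in\W$ and $|q(\hat t)|+|u(\hat t)|\le C\mu$.
\end{Lem}

\begin{proof}
By Lemma \ref{L:energy}, $|q(t)|\le\mu+Ct$. It is enough to find $t'\in[0,C\mu]$ with $|u(t')|\le C\mu$. Indeed, Lemma \ref{L:free}(b) then gives $u(\hat t)\in\W$ when $\hat t-t'$ is a large enough multiple of $\mu$.

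After a contact with $\Sigma_i\setminus\{0\}$ the motion is free until it meets the other side, by Lemma \ref{L:free}(a). At that moment $\cp qi>0$, because $\cp ai=1$. So the successive contacts $0=t_1<t_2<\cdots$ alternate between the sides and avoid the vertex. If they accumulate at some $t_\infty\le1/2$, then both components of $u$ change sign, in the weak sense, arbitrarily close to $t_\infty$. Hence $u(t_\infty-)=0=u(t_\infty)$. If they do not accumulate we put $t_\infty:=1/2$.

Let $r$ be the larger root of $r^2-br+e=0$. It is real by assumption, and $0<r<1$ since $0<b<1+e$. By \eqref{Mi},
\begin{equation}\label{eigen}
 \cp{(M_jz)}j+r\cp{(M_jz)}i=r\big(\cp zi+r\cp zj\big)\qquad\forall z\in\ar^2.
\end{equation}
We define $Q$ on $\clsxint{0,t_\infty}$ as follows: during the flight which starts from $q(t_k)\in\Sigma_i$,
\[
 Q(t):=r^{1-k}\big(\cp qi(t)+r\cp qj(t)\big).
\]
Then $Q$ is positive, and it is of class $C^1$ by \eqref{eigen}. Its second derivative $r^{1-k}(1+r)$ is nondecreasing. Moreover $Q(0)\le\mu$ and $Q'(0)\le-2\gamma$, where $\gamma>0$ depends only on $V$ and $r$.

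If $t_\infty\le(1+1/\gamma)\mu$ we take $t'=t_\infty$. Otherwise, since $Q>0$, there is a first time $t_*\le\mu/\gamma$ such that $Q'(t_*)=-\gamma$, and $Q(t_*)\le\mu$. If $t_*$ belongs to the $k$-th flight, then
\[
 \gamma\le Q'(t_*)-Q'(0)\le2r^{1-k}t_*,
\]
so $r^{k-1}\le C\mu$. Thus $H:=\cp q1+\cp q2$ satisfies $H(t_*)\le r^{k-2}Q(t_*)\le C\mu^2$. The function $H$ is nonnegative, and it is convex by \eqref{eq}. Therefore at $t':=t_*+\mu$ we have
\[
 \cp u1(t')+\cp u2(t')\ge-H(t_*)/\mu\ge-C\mu.
\]
On the other hand, let $t'$ belong to the $l$-th flight, starting from $\Sigma_i$. Then $\cp ui(t')\ge0$ and
\[
 \cp ui(t')+r\cp uj(t')=r^{l-1}Q'(t')\le r^{l-1}\int_0^{t'}Q''\le2t'.
\]
Since $0<r<1$, the last three inequalities imply $|u(t')|\le C\mu$.
\end{proof}

\section{Throwing the particle into the corner}\label{S:trap}

The \emph{deviation} of a motion $q$ from a curve $p$ at time $t$ is the affine map $\delta:\ar\longrightarrow\ar^2$ given by
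\[
 \delta(s)=q(t)-p(t)+(s-t)(u(t)-p'(t)).
\]
It does not depend on $t$ as long as $q$ is free and its force is $p''$. We write $\delta'$ for the slope of $\delta$ and put $|\delta|:=|\delta(0)|+|\delta'|$. We often take for $p$ the constant curve $\nu\in\Int(\W)$.

A \emph{sector} around a vector $\omega\ne0$ is an open convex cone of the form
\[
 U=\{\lambda x\ :\ \lambda>0,\ |x-\omega|<\eps|\omega|\},\qquad0<\eps<1/2.
\]
We use two kinds of cones of affine maps:
\begin{align}
 \Gamma_t(U)&:=\{\delta\ :\ \delta(t)\in U,\ \delta'\in U\},\notag\\
 \Omega&:=\{\delta\ne0\ :\ \sigma\cp\delta j(3)\ge c|\delta|\},\qquad j\in\{1,2\},\ \sigma\in\{-1,1\},\ c>0.\label{Omega}
\end{align}

\subsection{Steering small deviations}

We first show that impacts away from the vertex can be used to turn deviations into a prescribed direction. The following lemma is the usual linearization of a transversal impact.

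\begin{Lem}\label{L:bounce}
Let $\alpha<s<\beta$, $i\in\{1,2\}$ and $\kappa\in\ar$, with $\kappa>0$ if $e=0$. There is $F\in C^\infty_c(\opint{\alpha,\beta};\ar^2)$ with the following property. If a motion with force $F$ has a small deviation $\delta$ from $\nu$ at time $\alpha$, then its deviation from $\nu$ at time $\beta$ is $L_{i,s,\kappa}\delta+O(|\delta|^2)$, where
\[
 (L_{i,s,\kappa}\delta)(t):=\delta(t)-(1+e)\big[\cp\delta i(t)+\kappa\,\cp\delta i(s)(t-s)\big]n_i.
\]
\end{Lem}

\begin{proof}
On a small interval $[s-h,s+h]$ put
\[
 p^-(t):=\tau_i+\big(s-t+\tfrac\kappa2(t-s)^2\big)n_i,\qquad p(t):=p^-(t)+(1+e)\max\{t-s,0\}\,n_i.
\]
Extend $p$ to $[\alpha,\beta]$ so that it is smooth and lies in $\Int(\W)$ for $t\ne s$, and equals $\nu$ near the endpoints. Let $F$ be the smooth function which equals $p''$ for $t\ne s$.

For small $\delta$ the motion is $p+\delta$ up to time $s-h$, and then it is $p^-+\delta$ until it hits $\Sigma_i$ near $\tau_i$. The time and the normal speed of this impact are
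\[
 s_\delta=s+\cp\delta i(s)+O(|\delta|^2),\qquad V_\delta=1-\kappa(s_\delta-s)-\cp{(\delta')}i.
\]
On $\cldxint{s_\delta,s+h}$ the motion stays near $\tau_i$ by Lemma \ref{L:energy}. There the reaction can only increase $\cp qi$, so that $\cp qi(t)\ge eV_\delta(t-s_\delta)+\kappa(t-s_\delta)^2/2>0$ if $h$ was chosen small. Hence there is no further reaction, and the deviation from $p$ at time $s+h$ is
\[
 \delta(t)+(1+e)\big[V_\delta(t-s_\delta)-(t-s)\big]n_i=(L_{i,s,\kappa}\delta)(t)+O(|\delta|^2).
\]
Afterwards the motion stays in $\Int(\W)$.
\end{proof}

\begin{Lem}\label{L:steer}
Let $\Omega$ be as in \eqref{Omega} and let $U$ be a sector, with $n_j\in U$ if $\theta=\pi/2$. There are $\beta>2$ and $F\in C_c^\infty(\opint{2,\beta};\ar^2)$ with the following property. If a motion with force $F$ has a small deviation $\delta$ from $\nu$ at time $2$, then its deviation $\delta^+$ from $\nu$ at time $\beta$ satisfies $|\delta^+|\le C|\delta|$, and
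\[
 \delta\in\Omega\ \Longrightarrow\ \delta^+\in\Gamma_\beta(U),\qquad
 \delta\in-\Omega\ \Longrightarrow\ \delta^+\in-\Gamma_\beta(U).
\]
\end{Lem}

\begin{proof}
It suffices to find a composition $L$ of maps $L_{i,s,\kappa}$, taken at increasing times $s\ge3$, such that
\begin{equation}\label{slope}
 (L\delta)'\in U\qquad\forall\delta\in\Omega.
\end{equation}
Indeed $\Omega\cap\{|\delta|=1\}$ is compact, so for large $\beta$ its image under $L$ is a compact subset of the open cone $\Gamma_\beta(U)$. We can then concatenate the forces of Lemma \ref{L:bounce}, and the quadratic errors are harmless.

Condition \eqref{slope} is open in $L$ and is not affected by positive factors. Letting $\kappa\searrow0$ or $\kappa\to+\infty$, we may therefore also use the factors $\delta\mapsto M_i\delta$ and
\[
 (Z_{i,s}\delta)(t):=-\cp\delta i(s)(t-s)n_i.
\]
The map $Z_{j,3}$ sends every element of $\Omega$ to a positive multiple of $-\sigma(t-3)n_j$, and $Z_{j,4}Z_{j,3}$ sends it to a positive multiple of $\sigma(t-4)n_j$. So we can reach the open ray generated by $(t-s)z$, for some $s$, with either choice $z=\pm n_j$. This settles the case $\theta=\pi/2$.

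Let $\theta\ne\pi/2$ and $i\ne j$. The map $L_{i,s+1,\kappa}$ sends $(t-s)z$ to an affine map with slope
\begin{equation}\label{newslope}
 z-(1+e)(1+\kappa)\cp zi n_i.
\end{equation}
If $e>0$, then $\kappa$ is arbitrary, and with $z=\pm n_j$ we obtain every direction except $\pm n_i$.

If $e=0$, then $z=\pm\tau_j$ is also available, because $M_jZ_{i,s+1}$ sends $(t-s)n_j$ to a nonzero multiple of $(t-s-1)\tau_j$. In the orthonormal basis $(\tau_i,n_i)$ the vectors $\pm n_j,\pm\tau_j$ lie in the four open quadrants, and \eqref{newslope} is the map $(z_1,z_2)\mapsto(z_1,-\kappa z_2)$ with $\kappa>0$. So we obtain every direction not lying on the axes. In both cases some of these directions belong to $U$.
\end{proof}

\subsection{Passing near the vertex}

In the remainder of this section we assume that
\begin{equation}\label{bad}
 \theta\notin\Theta_e,\qquad\text{or}\qquad\theta\in\Theta_e\ \text{ and }\ R(v)\ne\Sc_{\{1,2\}}(v)\ \text{ for some $v\in-\W$}.
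\end{equation}
Then an arbitrarily small deviation can change the outcome of a passage near the vertex. We shall call a passage \emph{quiet} if it keeps the deviation small, and \emph{loud} otherwise.

\begin{Lem}\label{L:test}
Assume \eqref{bad}. There are $v\in-\Int(\W)$, $w\in\W$, a nonnegative multiple $a$ of $\nu$, and $\Omega$, $U$ as in Lemma \ref{L:steer}, with the following property. Let
\[
 p(t):=tv+\tfrac12t^2a\quad(t\le0),\qquad p(t):=tw+\tfrac12t^2a\quad(t\ge0).
\]
Consider the motions on $[-1,1]$ with force $a$ whose deviation $\delta$ from $p$ at time $-1$ is sufficiently small, and let $\delta^+$ be the deviation from $p$ at time $1$. These motions satisfy $u(1)\in\W$, and they can be divided into quiet and loud ones so that:
\begin{itemize}
\item[(1)] if the motion is quiet, then $\delta\ne0$ and $|\delta^+|\le C|\delta|$;
\item[(2)] if it is loud, then $|\delta^+|\le C$ and $\delta^+\in\Omega\cup(-\Omega)$;
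\item[(3)] if $\delta\in\Gamma_{-2}(U)$, then it is quiet and $\delta^+\in\Omega$;
\item[(4)] if $\delta\in-\Gamma_{-2}(U)$, then it is quiet with $\delta^+\in-\Omega$, or loud with $\delta^+\in\Omega$.
\end{itemize}
\end{Lem}

\begin{proof}
We begin with some remarks valid for any choice of $v,w,a$. Up to the first contact, $q(t)=tv+t^2a/2+\delta(t)$. The $i$-th component of this expression first vanishes at
\begin{equation}\label{ti}
 t_i=\cp\delta i(0)/|\cp vi|+O(|\delta|^2).
\end{equation}
If $t_1=t_2$, and in particular if $\delta=0$, the first contact is at the vertex. We call such motions \emph{direct}, and they will always be loud. By Lemma \ref{L:free}(c) they are free after the impact, and by the continuity of $R$
\begin{equation}\label{direct}
 \delta^+(t)=t(R(v)-w)+o(1)\qquad\text{as $\delta\to0$}.
\end{equation}
Here and below error terms are measured in the norm of affine maps. If $t_1\ne t_2$, we say that the motion is \emph{of type $i$}, where $t_i$ is the smaller time. Its first contact is then with $\Sigma_i\setminus\{0\}$.

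The sector $U$ will be a thin sector around a vector $\omega$ not parallel to $v$, so that $\cp\omega1/|\cp v1|\ne\cp\omega2/|\cp v2|$. We call the index of the smaller quotient the \emph{type of $\omega$}. If $\delta\in\Gamma_{-2}(U)$, the vectors $\delta(0)$ and $\delta(3)$ lie in $U$ and their norms are comparable with $|\delta|$. By \eqref{ti}, small deviations in $\Gamma_{-2}(U)$ therefore give motions of the type of $\omega$, and those in $-\Gamma_{-2}(U)$ give motions of the other type.

In each of the following five cases we specify $v,w,a,j,\sigma,\omega$. It is understood that $U$ is then taken thin enough, next the constant $c$ in \eqref{Omega} small enough, and finally $\delta$ small enough.

In the first three cases $a=0$, and we shall find linear maps $N_1,N_2$ such that every motion of type $i$ satisfies
\begin{equation}\label{Ni}
 q(t)=N_i(tv+\delta(t))\quad\text{near $t=1$},\qquad u(1)\in\W.
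\end{equation}
For $e>0$ this holds whenever the alternating sequence of reflections starting with $M_i$, applied to $v$, reflects only strictly negative components until it reaches $\Int(\W)$ in finitely many steps. The map $N_i$ is then the product of these reflections. Indeed $M_k$ fixes $\Sigma_k$, so an impact on $\Sigma_k$ replaces the affine map $q$ by $M_kq$. The next impact, if any, occurs away from the vertex after a time $O(|\delta|)$.

\smallskip
\emph{Case 1: $e>0$ and $\theta\notin\Theta_e$.} Apply \eqref{rec} to the vector $-\tau_2$, for which $s_0=0<s_1$. There is $m\ge1$ such that $s_1,\dots,s_m>0>s_{m+1}$. In fact $m=1$ if $\chi<0$. Otherwise $\chi=\cos\psi$ with $0<\psi<\pi/2$ and $\pi/\psi\notin\en$, and $m$ is the integer part of $\pi/\psi$ by \eqref{cheb}. Let $N_1$ be the product of these $m$ reflections and let $N_2:=N_1M_2$.

If $v\in-\Int(\W)$ is close to $-\tau_2$, so is $M_2v$. Hence \eqref{Ni} holds and $N_1v,N_2v\in\Int(\W)$. These two vectors are different, since $N_1$ is invertible and $M_2v\ne v$. Choose $j$ so that their $j$-th components differ. At least one of these components differs from $\cp{R(v)}j$. So, for a suitable labelling $\{k,l\}=\{1,2\}$,
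\begin{equation}\label{star}
 \cp{(N_kv)}j\notin\big\{0,\ \cp{(N_lv)}j,\ \cp{R(v)}j\big\}.
\end{equation}
Let $w:=N_kv$ and let $\sigma$ be the sign of $\cp{(N_lv-w)}j$. By slightly perturbing $v$ or $-v$ we find $\omega$ of type $k$ with $\sigma\cp{(N_k\omega)}j>0$.

We declare the motions of type $k$ quiet and all the others loud. For type $k$ we have $\delta^+=N_k\delta$, which gives (1) and (3). For type $l$ we have $\delta^+(t)=t(N_lv-w)+O(|\delta|)$, so $\delta^+\in\Omega$. This gives (4) and, together with \eqref{direct} and \eqref{star}, also (2).

\smallskip
\emph{Case 2: $e=0$ and $\theta>\pi/2$.} Again take $v\in-\Int(\W)$ close to $-\tau_2$, so that $\duality v{\tau_1}>0>\duality v{\tau_2}$, and put $y:=R(-\tau_2)$. By Lemma \ref{L:free}, a motion of type $1$ slides along $\Sigma_1$ away from the vertex. A motion of type $2$ slides along $\Sigma_2$ into the vertex, and then moves freely with velocity $-\duality{v+\delta'}{\tau_2}y$. Thus \eqref{Ni} holds with
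\[
 N_1z=\duality z{\tau_1}\tau_1,\qquad N_2z=-\duality z{\tau_2}y.
\]
Take $j=2$. If $\cp y2\ne0$, the linear forms $\cp{(N_1z)}2$ and $\cp{(N_2z)}2$ are independent. We can then choose $v$ so that their values are nonzero and distinct, and \eqref{star} holds for some labelling. If $\cp y2=0$, then $\cp{(N_2v)}2=0$, while $\cp{R(v)}2\to0$ and $\cp{(N_1v)}2\to-\cos\theta\sin\theta>0$ as $v\to-\tau_2$. So \eqref{star} holds with $k=1$. We conclude as in Case 1.

\smallskip
In the remaining cases $\theta\in\Theta_e$. By \eqref{bad} and continuity we can choose $v\in-\Int(\W)$ and $j$ such that $w:=\Sc_{\{1,2\}}(v)$ satisfies $\cp{(R(v)-w)}j\ne0$. We declare all the non-direct motions quiet. Then (2) follows from \eqref{direct}.

\smallskip
\emph{Case 3: $e>0$ and $\chi=\cos(\pi/m)$.} By Lemma \ref{L:two}, \eqref{Ni} holds with the same invertible map $N_1=N_2=N$, and $w=Nv$. Thus $\delta^+=N\delta$ for quiet motions. Choose $\omega$ not parallel to $v$ with $\cp{(N\omega)}j\ne0$, and let $\sigma$ be the sign of this number. If $\theta=\pi/2$, then $Nz=-ez$ and we take $\omega=n_j$. Properties (1), (3) and (4) follow.

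\smallskip
\emph{Case 4: $e=0$ and $\theta=\pi/2$.} Here $w=0$, and we take $a=\nu/\sin(\theta/2)$. By Lemma \ref{L:free} the two components of a quiet motion evolve independently, with $\cp qi(t)=(t-t_i)^2/2$ for $t\ge t_i$. Thus
\[
 \cp{(\delta^+)}i(t)=-t\,\cp\delta i(0)/|\cp vi|+O(|\delta|^2),
\]
and (1), (3), (4) hold with $\omega=n_j$ and $\sigma=-1$.

\smallskip
\emph{Case 5: $\theta<\pi/2$, and $e=0$ or $\chi\ge1$.} Again $w=0$ and we take $a=\nu/\sin(\theta/2)$. A quiet motion has its first contact at $t_0:=\min\{t_1,t_2\}$, with $0<|q(t_0)|\le C|t_1-t_2|$ and with incoming velocity close to $v$. By Lemmas \ref{L:collapse} and \ref{L:free}(c) it is free after a time $t_0+O(|t_1-t_2|)$, at which its position and velocity are $O(|t_1-t_2|)$. Moreover $u(1)\in\W$. Hence
\[
 \delta^+(t)=-t_0\,ta+O(|t_1-t_2|+|\delta|^2),
\]
which gives (1). Suppose that $\delta(0)=\lambda x$ with $\lambda\in\ar$ and $|x-v|\le\eps$. Then \eqref{ti} gives $t_i=-\lambda+O(\eps|\lambda|+|\delta|^2)$, and so
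\[
 \delta^+(t)=\lambda ta+O(\eps|\lambda|+|\delta|^2).
\]
Therefore (3) and (4) hold with $\sigma=1$ and with $\omega$ close, but not parallel, to $v$.
\end{proof}

\subsection{A complete throw}

We now combine the last two lemmas. The \emph{state} of a motion at time $t$ is the vector $(q(t)-\nu,u(t))\in\ar^4$. We fix a smooth nondecreasing function $\Lambda:\ar\longrightarrow[0,1]$ which vanishes on a neighborhood of $\cldxint{-\infty,0}$, equals $1$ on a neighborhood of $\clsxint{1,\infty}$, is convex on $[0,1/2]$, and satisfies $\Lambda(1/2)=1/2$.

\begin{Prop}\label{P:throw}
Assume \eqref{bad}. There are $F\in C_c^\infty(\opint{0,1};\ar^2)$, a sector $U$ and $\eta,C>0$ with the following property, where $G:=U\times U$. Consider the motions on $[0,1]$ with force $F$ whose initial state $\xi$ satisfies $|\xi|<\eta$. Their final state $\xi^+$ satisfies $|\xi^+|<\frac13\sin(\theta/2)$, and they can be divided into quiet and loud ones so that:
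\begin{itemize}
\item[(1)] if the motion is quiet, then $\xi\ne0$ and $|\xi^+|\le C|\xi|$;
\item[(2)] if it is loud, then $\xi^+\in G\cup(-G)$;
\item[(3)] if $\xi\in G$, then it is quiet and $\xi^+\in G$;
\item[(4)] if $\xi\in-G$, then it is quiet with $\xi^+\in-G$, or loud with $\xi^+\in G$.
\end{itemize}
\end{Prop}

\begin{proof}
Take $p,a,\Omega,U$ from Lemma \ref{L:test}, and then $\beta$ from Lemma \ref{L:steer}. Let $\zeta\in C_c^\infty(\opint{-2,2})$ be nonnegative and equal to $1$ on $[-3/2,3/2]$. For $\rho>0$ put
\[
 P(t):=\rho\,\zeta(t)p(t)+\Lambda(|t|-1)\nu,\qquad t\in[-2,2].
\]
On $[-2,2]$ we use the smooth force which equals $P''$ for $t\ne0$, and on $[2,\beta]$ the force of Lemma \ref{L:steer}.

Let the deviation $\delta$ from $\nu$ at time $-2$ be small, depending on $\rho$. Since $P\in\Int(\W)$ on $[-2,-1]$, the motion equals $P+\delta$ there. Lemma \ref{L:test} applies to $q/\rho$ on $[-1,1]$ and labels the motion as quiet or loud. It also shows that the deviation $\delta^+$ of $q$ from $P$ at time $1$ satisfies $|\delta^+|\le C\rho$, with $C$ independent of $\rho$.

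The motion is free on $[1,3/2]$ by Lemma \ref{L:free}(c). For small $\rho$ it is also free on $[3/2,2]$, where $\dist(P,\partial\W)\ge\frac12\sin(\theta/2)$. Hence $\delta^+$ is the deviation from $\nu$ at time $2$. For small $\rho$ we can apply Lemma \ref{L:steer}, and the final state is $O(\rho)$.

Finally we rescale $[-2,\beta]$ to $[0,1]$. This multiplies the velocities by a constant independent of $\rho$, and it preserves $G$. All the assertions follow by fixing first $\rho$ and then $\eta$.
\end{proof}

\section{Sweeping processes with an arbitrary impact law}\label{S:proofs}

We start with the nonexistence result in a wedge.

\begin{Thm}\label{T:wedge}
If \eqref{bad} holds, there is $f\in C^\infty(\clsxint{0,\infty};\ar^2)$, vanishing to infinite order at $0$, such that no motion in $\W$ with force $f$ and $q(0)=u(0)=0$ exists on any interval $\clsxint{0,T}$.
\end{Thm}

\begin{proof}
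Let $F$ and $G$ be as in Proposition \ref{P:throw}. For $k\in\en$ set $\eps_k:=2^{-k^2}$, $\rho_k:=\eps_{k+1}/\eps_k$ and
\[
 P_k(s):=\big(\rho_k+(1-\rho_k)\Lambda(s+1)\big)\nu,\qquad s\in[-1,0].
\]
Let $F_k$ be equal to $P_k''$ on $[-1,0]$ and to $F$ on $[0,1]$. We define
\[
 f(t):=4^{k+1}\eps_kF_k(2^{k+1}t-3)\qquad\text{if $t\in[2^{-k},2^{1-k}]$},
\]
and $f:=0$ elsewhere. The $F_k$ vanish near $\pm1$ and are bounded in every $C^m$ norm. Hence $f$ is smooth and vanishes to infinite order at $0$.

Suppose that a motion $q$ as in the statement exists. For large $k$,
\[
 q_k(s):=\eps_k^{-1}q\big(2^{-k-1}(s+3)\big),\qquad s\in[-1,1],
\]
is a motion with force $F_k$. Let $u_k$ be its velocity, and let $\xi_k$ and $\xi_k^+$ be its states at $s=0$ and $s=1$. We call its restriction to $[0,1]$ the $k$-th throw. Note that throw $k+1$ precedes throw $k$.

By Lemma \ref{L:energy}, $|u|\le C2^k\eps_{k+1}$ on $[0,2^{-k}]$, so that $|q_k(-1)|+|u_k(-1)|\le C\rho_k$. Lemma \ref{L:free}(b) gives $|q_k-P_k|+|u_k-P_k'|\le C\sqrt{\rho_k}$ on $[-1,-1/2]$. On $[-1/2,0]$ the curves $P_k$ stay uniformly away from $\partial\W$, so $q_k$ is free there for large $k$. Therefore
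\begin{equation}\label{tozero}
 \lim_{k\to\infty}\xi_k=0,
\end{equation}
and Proposition \ref{P:throw} applies to all the throws with $k\ge k_0$, for some $k_0$.

Let $k\ge k_0$ and write $\xi_{k+1}^+=(x,y)$. Then $q_k(-1)=\rho_k(\nu+x)$ and $u_k(-1)=2\rho_ky$. Since $|x|+2|y|<\sin(\theta/2)$, the curve $P_k(s)+\rho_k(x+2(s+1)y)$ lies in $\Int(\W)$ for $s\in[-1,0]$, and so it coincides with $q_k$. Hence
\begin{equation}\label{link}
 \xi_k=\rho_k(x+2y,\,2y).
\end{equation}
In particular $\xi_{k+1}^+\in G$ implies $\xi_k\in G$, and likewise for $-G$.

By properties (2)--(4), all the throws which follow a loud throw start in $G\cup(-G)$. If one of them is loud, it ends in $G$, and all the throws which follow it are quiet. Consequently at most two of the throws with $k\ge k_0$ are loud. By (1) and \eqref{link}, for all large $k$ we have
\[
 0<|\xi_k|\le C\rho_k|\xi_{k+1}|\le|\xi_{k+1}|.
\]
This contradicts \eqref{tozero}.
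\end{proof}

Existence is obtained from a variant of Moreau's catching-up scheme for the velocities (cf.\ \cite{Mor88,Mon93}).

\begin{proof}[Proof of Theorem \ref{T:multi}]
For $h>0$ let $t_k:=kh$ and $f_k:=\int_{t_{k-1}}^{t_k}f$. For $k\in\en$ we choose recursively
\[
 q_k:=q_{k-1}+hu_{k-1},\qquad J_k:=\{i\ :\ g_i(q_k)\le0\},\qquad u_k\in\Sc_{J_k}(u_{k-1}+f_k).
\]
This is possible by Lemma \ref{L:orbit}, which also gives $|u_k|\le|u_{k-1}|+|f_k|$ and
\[
 u_k=u_{k-1}+f_k+\sum_{i\in I}\lambda_{i,k}n_i,\qquad\lambda_{i,k}\ge0,\qquad\lambda_{i,k}=0\ \text{ if $i\notin J_k$}.
\]
On bounded time intervals $u_k$ and $q_k$ are thus bounded uniformly in $h$. Moreover $g_i(q_k)\ge-Ch$, because $g_i(q_k)\le0$ implies $g_i(q_{k+1})\ge g_i(q_k)$. Choose $z\in\K$ and $\rho>0$ with $g_i(z)\ge\rho$ for all $i$. A summation by parts yields
\begin{align*}
 \rho\sum_{k=1}^m\sum_{i\in I}\lambda_{i,k}&\le\sum_{k=1}^m\duality{u_k-u_{k-1}-f_k}{z-q_k}\\
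 &=\duality{u_m}{z-q_m}-\duality{u_0}{z-q_0}+\sum_{k=1}^m\big(h|u_{k-1}|^2-\duality{f_k}{z-q_k}\big).
\end{align*}
So the nondecreasing functions $\ell_i^h(t):=\sum_{0<t_k\le t}\lambda_{i,k}$ are locally uniformly bounded. By Helly's theorem they converge pointwise to functions $\ell_i$ along a sequence $h\to0$.

The step functions $u^h$, equal to $u_k$ on $\clsxint{t_k,t_{k+1}}$, then converge pointwise to
\[
 \bar u(t):=u_0+\int_0^tf+\sum_{i\in I}\ell_i(t)n_i.
\]
The functions $q_0+\int_0^tu^h$ converge locally uniformly to $q(t):=q_0+\int_0^t\bar u$. It follows that $q(t)\in\K$, and that $\ell_i$ is locally constant where $g_i(q)>0$.

Fix $t\ge0$ and let $J:=I(q(t))$. If $s\le t<s'$ are close to $t$ and $h$ is small, then $J_k\subseteq J$ whenever $s<t_k\le s'$. For these $k$, Lemma \ref{L:orbit}(a) gives
\[
 \dist\big(u_k,\Orb_J(u^h(s))\big)\le\dist\big(u_{k-1},\Orb_J(u^h(s))\big)+|f_k|.
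\]
We sum over $k$ and let $h\to0$. Using Lemma \ref{L:orbit}(a) again, we get
\[
 \dist\big(\bar u(s'),\Orb_J(\bar u(s))\big)\le\int_s^{s'}|f|.
\]
Hence $\bar u(t+)\in\Orb_J(\bar u(t-))$, where $\bar u(0-):=u_0$. The function $u(t):=\bar u(t+)$ is the right derivative of $q$, so $u(t)\in\T_J$. Thus $u(t)\in\Sc_J(u(t-))$ for $t>0$. Moreover $u(0)=u_0$, because $\Orb_{I(q_0)}(u_0)=\{u_0\}$. Conditions \eqref{eq}--\eqref{compl} hold with $\lambda_i=\D\ell_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (iii). Since $\Theta_e\subseteq\cldxint{0,\pi/2}$, Lemmas \ref{L:acute} and \ref{L:two} show that Proposition \ref{P:confl} applies to every $J=I(x)$. This gives (iv). If (iv) holds, then $R_x=\Sc_{I(x)}$ defines an impact law by Lemma \ref{L:orbit}, and it is globally solvable by Theorem \ref{T:multi}. So (iv) implies (ii), and clearly (ii) implies (i).

Now let $(R_x)$ be a locally solvable law. Let $\F_1,\F_2$ be adjacent facets with dihedral angle $\theta$, and let $x$ lie in the relative interior of $\F_1\cap\F_2$, so that $I(x)=\{1,2\}$. Let $E$ be the plane spanned by $n_1,n_2$ and let $\W:=\T(x)\cap E$. By (R2), $R_x$ maps $-\W$ into $\W$.

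If $q$ is a motion with an $E$-valued force which starts from rest at $x$, then for a short time only $\lambda_1$ and $\lambda_2$ can act. During this time $q-x$ takes values in $E$ and is a motion in $\W$ for the vertex law $R_x$. By Theorem \ref{T:wedge} condition \eqref{bad} must fail, that is,
\begin{equation}\label{ridge}
 \theta\in\Theta_e\qquad\text{and}\qquad R_x=\Sc_{\{1,2\}}\ \text{ on $-\W$}.
\end{equation}
Thus (i) implies (iii). For $d=2$, \eqref{ridge} determines the law at every vertex, and (R2)--(R3) determine it elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Moreau}]
In the cases (a)--(c) all the dihedral angles belong to $\Theta_e$, and by Theorem \ref{T:main} this is necessary for local solvability. So we may assume it. Let $x\in\K$ and let $E$ be the span of the $n_i$, $i\in I(x)$. Moreau's law and $\Sc_{I(x)}$ act only on the projection of the velocity onto $E$. By Lemma \ref{L:acute}, Moreau's law is $v\mapsto-ev$ on $E\cap(-\T(x))$.

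If Moreau's law is locally solvable and $e>0$, then \eqref{ridge} and \eqref{Stwo} show that every dihedral angle satisfies $\chi=\cos(\pi/m)$, with $m$ even and $e^{m/2}=e$. This gives (b) if $e<1$ and (c) if $e=1$. For $e=0$, (a) is our assumption.

Conversely, by Theorem \ref{T:main} it suffices to check that in the three cases
\begin{equation}\label{minus}
 \Sc_{I(x)}(v)=-ev\qquad\forall v\in E\cap(-\T(x)).
\end{equation}
In case (a), \eqref{Mi} shows that the maps $\varphi_i$ preserve $-\T(x)$, so $\Sc_{I(x)}(v)\in E\cap\T(x)\cap(-\T(x))=\{0\}$. In case (b) the normals are orthogonal and \eqref{minus} is obvious.

In case (c), two distinct non-orthogonal normals have inner product at most $-1/\sqrt2$. If $n_i$ were non-orthogonal to two other normals $n_j,n_k$, we would get $|\sqrt2\,n_i+n_j+n_k|^2\le0$, against linear independence. So the normals split into mutually orthogonal groups of at most two elements, and \eqref{minus} follows from \eqref{Stwo}.
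\end{proof}

\begin{Rem}\label{R:BV}
Nonexistence is not caused by starting on the boundary. Let $\gamma$ be smooth on $[0,1]$, positive on $\clsxint{0,1}$, and vanishing to infinite order at $1$. Use the force $\gamma''\nu$ on $[0,1]$ and $f(t-1)$ afterwards, with $f$ as in Theorem \ref{T:wedge}. This force is $C^\infty$. The motion with $q(0)=\gamma(0)\nu\in\Int(\W)$ and $u(0)=\gamma'(0)\nu$ equals $\gamma\nu$ on $[0,1]$, and it cannot be continued beyond $t=1$.

For Moreau's law with $e=0$ and $\theta>\pi/2$, this is a counterexample to the existence statements of \cite{BerLef10} and of \cite{BerVen12} (Theorem 1.3 in the arXiv version), as far as the impact law is concerned. That this law does not pass to the limit can be seen in Case 2 of Lemma \ref{L:test}. As $\delta\to0$, the motions of type $2$ converge to a curve which enters the vertex with velocity $v$ and leaves it with velocity $M_1M_2v$, whereas $\Proj_\W(v)=M_1v\ne M_1M_2v$.
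\end{Rem}

\begin{Rem}
If $e>0$ and $\theta\notin\Theta_e$, the continuity of $R$ is used only in \eqref{direct}, at one vector $v$ which can be chosen freely in an open set. In this case Theorem \ref{T:wedge} therefore holds also for homogeneous laws satisfying (R2)--(R3) whose points of continuity are dense in $-\W$. This includes all such laws which are piecewise continuous.
\end{Rem}

\end{document}
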